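\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\ep}{\epsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}_2}
\newcommand{\Hel}{\mathcal{H}_{el}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\ip}[2]{\langle #1,\,#2\rangle}

\begin{document}

\title{A Short Proof of the Born-Oppenheimer Expansion at a Renner-Teller Intersection}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Herman's theorem that the bending levels of a linear
triatomic molecule with a Renner-Teller pair of electronic states have quasimode
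expansions to all orders in $\ep$, the fourth root of the electron-nucleus mass
ratio. One substitution, built from the electronic spectral projection and
reduced resolvent, turns the molecular eigenvalue equation into a regular
perturbation problem on Schwartz space. The argument needs no moving electronic
basis, no exponential decay estimates, and no information about the degeneracy
of the vibrational levels. It applies to every eigenvalue of the leading order
Hamiltonian, including those at level crossings.
\end{abstract}

\section{Introduction and Background}

The method of Born and Oppenheimer \cite{BO} describes molecular bound states by
power series in a small parameter $\ep$, with $\ep^4$ the electron mass in units
of a nuclear mass. In its usual form it follows a single electronic eigenvalue.
This is impossible for a linear molecule whose electrons carry angular momentum
about the axis, because two electronic levels then coincide in the straight
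configuration and separate when the molecule bends. The phenomenon goes back to
Herzberg and Teller \cite{HT}, and Renner \cite{Ren} found the coupled equations
that govern it at leading order.

For a simple electronic level, the rigorous theory began with the low order
results of Combes, Duclos, and Seiler \cite{CDS}. Expansions to all orders were
obtained for smooth potentials by Hagedorn \cite{Hag}, using multiple scales,
and by Martinez \cite{Mar}, using a pseudodifferential reduction that was
extended to Coulomb potentials in \cite{KMSW}. Degenerate levels of
semiclassical wells are treated in \cite{HS,KS} and, on vector bundles, in
\cite{LR}, but the leading potential in these works is scalar. The Renner-Teller
case was settled by Herman \cite{Her}, and we know of no other proof. He expands
three coupled equations in a moving electronic basis. To show that the resulting
terms exist, he proves exponential decay of the leading order eigenfunctions and
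all their derivatives, by Combes-Thomas and Paley-Wiener arguments adapted from
\cite{HJ}. A separate study of the eigenfunctions deals with degeneracy.

Our proof rests on the substitution
\begin{equation}\label{subst}
\Phi\;=\;(P+\ep^2 r)\,u ,
\end{equation}
where $P$ projects onto the two electronic states and $r$ inverts the electronic
Hamiltonian $h$ on their orthogonal complement. Near the linear configuration
$h$ is of size $\ep^2$ on the two states and of size at least one on the
complement. The operator $h(P+\ep^2r)=hP+\ep^2(1-P)$ is of size $\ep^2$ on both.
After division by $\ep^2$, the equation for $u$ is therefore a regular
perturbation problem, and its unperturbed operator is Renner's Hamiltonian on
the two states and the identity on the complement. One recursion solves it, and
Taylor's theorem gives the error bound.

The substitution (\ref{subst}) is a relative of the Feshbach and Grushin
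reductions of \cite{CDS,Mar,KMSW}, and the reduced resolvent also appears in the
recursions of \cite{Hag,Her}. Here it is used once, at the outset, and no
effective nuclear Hamiltonian beyond the leading one is constructed. The other
two ingredients are classical in substance, and we prove both. Proposition
\ref{regularity} is the commutator bootstrap familiar for globally elliptic
operators \cite{Shu}. Lemma \ref{formal} combines the recursion of Bloch
\cite{Blo}, the orthonormalization of des Cloizeaux \cite{dC}, and the reduction
process for Rellich's theorem \cite[Chapter II]{Kato}.

\section{The Model and the Statement of the Main Theorem}

We use the model of \cite{Her}. The two outer nuclei are held fixed on the
$z$-axis, and the middle nucleus has position $q\in\R^2$ in a perpendicular
plane. The electronic Hamiltonian
$h(q)=-\frac12\sum_{j}\Delta_{x_j}+V(q;x_1,\dots,x_N)$ is self-adjoint on
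$\Hel=L^2(\R^{3N})$, and the molecular Hamiltonian on $L^2(\R^2;\Hel)$ is
\[
H(\ep)\;=\;-\frac{\ep^4}{2}\,\Delta_q+h(q).
\]
Let $L_z^{el}$ and $L_z^{TOT}$ be the electronic and total angular momenta about
the axis. Write $U_\theta=e^{-i\theta L_z^{el}}$, and let $R_\theta$ be the
rotation of $\R^2$ by $\theta$. Inner products are linear in the second
argument. The hypotheses of \cite{Her} give the following for $q$ in a small
disk $\Omega$ centered at $0$.

\begin{itemize}
\item[(H1)] \emph{Smoothness.} The resolvent $(z-h(q))^{-1}$ is $C^\infty$ in
$(z,q)$ in operator norm.

\item[(H2)] \emph{An isolated pair.} A circle $|z|=\delta$ avoids the spectrum
of $h(q)$ and encloses only two eigenvalues, counted with multiplicity. For some
$0<b<a$ they satisfy
\[
E_1(q)=\tfrac{a+b}{2}\,|q|^2+o(|q|^2),\qquad
E_2(q)=\tfrac{a-b}{2}\,|q|^2+o(|q|^2).
\]

\item[(H3)] \emph{Symmetry.} The operator $h(q)$ is real, and
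$h(R_\theta q)=U_\theta h(q)U_\theta^{-1}$. The eigenvalues of $L_z^{el}$ on
$\ker h(0)$ are $\pm\Lambda$, with $\Lambda>0$.
\end{itemize}

The leading order Hamiltonian acts on $L^2(\R^2;\C^2)$ and is given by
\begin{equation}\label{H2}
\HH\;=\;-\frac12\,\Delta_X+
\begin{pmatrix}
\frac{a+b}2X_1^2+\frac{a-b}2X_2^2 & bX_1X_2\\[2mm]
bX_1X_2 & \frac{a-b}2X_1^2+\frac{a+b}2X_2^2
\end{pmatrix}.
\end{equation}
We will see in Section \ref{leading} that it has compact resolvent.

\begin{thm}\label{main}
Assume {\rm(H1)--(H3)}, and let $\mu$ be any eigenvalue of $\HH$, of
multiplicity $m$. There are $m$ sequences $(E^{(k)},\Phi_\ep^{(k)})_{k\ge0}$,
with $E^{(k)}\in\R$ and $\|\Phi_\ep^{(k)}\|=O(1)$, each with the following
property. For every $K$, the sums
\[
E_{\ep,K}=\sum_{k=0}^K\ep^kE^{(k)},\qquad
\Phi_{\ep,K}=\sum_{k=0}^K\ep^k\,\Phi_\ep^{(k)}
\]
obey, for small $\ep$,
\begin{equation}\label{estimate}
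\big\|\,(H(\ep)-E_{\ep,K})\,\Phi_{\ep,K}\,\big\|\;\le\;
C_K\,\ep^{K+1}\,\|\Phi_{\ep,K}\|.
\end{equation}
Moreover:
\begin{enumerate}
\item[{\rm(a)}] $E^{(0)}=E^{(1)}=0$ and $E^{(2)}=\mu$. The quasimodes are
supported in $\Omega$ and concentrate at the bottom of the wells: in norm,
\[
\Phi_{\ep,K}(q)\;=\;\ep^{-1}\big(f(q/\ep)\,\psi_1+g(q/\ep)\,\psi_2\big)+O(\ep).
\]
Here $\psi_1,\psi_2$ is a fixed orthonormal basis of $\ker h(0)$, and the $m$
pairs $(f,g)$ form an orthonormal basis of $\ker(\HH-\mu)$.

\item[{\rm(b)}] The sequences can be chosen so that each quasimode is an
eigenfunction of $L_z^{TOT}$ and $E^{(k)}=0$ for all odd $k$. Those with angular
momenta $l$ and $-l$, $l\ne0$, can be taken in complex conjugate pairs with
equal energies.
\end{enumerate}
\end{thm}

\noindent Remarks:
\begin{enumerate}
\item The existence of quasimodes in the wells satisfying (\ref{estimate}) is
Theorem 2.1 of \cite{Her}. Parts (a) and (b) add the description of the
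quasimodes given in the remarks that follow it there.

\item Hypothesis (H1) is the form in which smoothness of the potential is used
in \cite[Section 3.1]{Her}. It holds, for example, when all $q$-derivatives of
$V$ are bounded on $\Omega\times\R^{3N}$. We apply $H(\ep)$ only to functions
that are supported in $\Omega$ and lie in the domains of both of its terms.

\item The construction in \cite{Her} is written for levels that are simple or
form a doublet with angular momenta $\pm l$. For such levels, taking linear
combinations in (b) shows that every eigenfunction is the leading term of a
quasimode. Other degeneracies do occur. For instance, the $l=0$ eigenvalues
$2\sqrt{a+b}$ and $4\sqrt{a-b}$ found in \cite[Section 5.1]{Her} coincide when
$b=3a/5$. Theorem \ref{main} covers these cases too.
\end{enumerate}

Section \ref{construction} makes the substitution (\ref{subst}) and expands the
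resulting operators. Section \ref{leading} solves the leading order equation in
Schwartz space, and Section \ref{degenerate} produces the formal solutions. The
estimate (\ref{estimate}) and part (a) are proved in Section \ref{proofmain},
and part (b) in the Appendix.

\section{The Construction of the Perturbation Problem}\label{construction}

\subsection{The Electronic Operators}

For $q\in\Omega$, let $P(q)$ be the spectral projection of $h(q)$ for the pair
$E_1,E_2$, and put $P_0=P(0)$. Let $r(q)$ be the inverse of $h(q)$ on the range
of $1-P(q)$, extended by zero on the range of $P(q)$. Both operators map into
the domain of $h(q)$, and $hr=1-P$. By the spectral theorem, $P$, $hP$, and $r$
are the integrals
\[
\frac1{2\pi i}\oint_{|z|=\delta}p(z)\,(z-h(q))^{-1}\,dz
\]
with $p(z)=1$, $z$, and $-1/z$, respectively. So all three are smooth in
operator norm.

By (H2), $\|(hP)(q)\|=O(|q|^2)$. The Taylor series of $hP$ thus begins with its
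quadratic term
\[
W(X)\;=\;\lim_{\ep\to0}\ \ep^{-2}\,(hP)(\ep X).
\]
Since $hP=P(hP)P$, we have $W=P_0WP_0$. The spectrum of a self-adjoint operator
is continuous under norm limits, so the eigenvalues of $W(X)$ on $\ker h(0)$ are
$\frac{a\pm b}2|X|^2$.

\subsection{The Matrix of the Leading Potential}

The next lemma is a version of Renner's symmetry argument \cite{Ren}. Apart from
the Appendix, it is the only place where (H3) is used.

\begin{lem}\label{matrix}
We have $\Lambda=1$, and $\ker h(0)$ has a real orthonormal basis
$\psi_1,\psi_2$ in which $W(X)$ is the matrix in {\rm(\ref{H2})}.
\end{lem}

\begin{proof}
Take a unit vector $\psi_+\in\ker h(0)$ with $L_z^{el}\psi_+=\Lambda\psi_+$.
Then $\psi_-=\overline{\psi_+}$ has angular momentum $-\Lambda$, and $\psi_\pm$
is an orthonormal basis. As $W$ is real, its two diagonal entries in this basis
have a common value $d$. With $\omega=\ip{\psi_+}{W\psi_-}$, the eigenvalues are
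$d\pm|\omega|$. Hence $d=\frac a2|X|^2$ and $|\omega|=\frac b2|X|^2$.

Rotational covariance gives $\omega(R_\theta X)=e^{-2i\Lambda\theta}\omega(X)$.
A homogeneous quadratic polynomial contains only the angular frequencies $0$ and
$\pm2$, so $\Lambda=1$. After a change of the phase of $\psi_+$ we have
$\omega=\frac b2(X_1-iX_2)^2$. Define $\psi_1,\psi_2$ by
$\psi_\pm=(\psi_1\pm i\psi_2)/\sqrt2$. In this basis $W$ has diagonal entries
$d\pm\operatorname{Re}\omega$ and off-diagonal entries
$-\operatorname{Im}\omega$, as claimed.
\end{proof}

\subsection{The Substitution and Its Expansion}

We pass to the variable $X=q/\ep$ by the unitary rescaling that identifies
$u(X)$ with $|\ep|^{-1}u(q/\ep)$. Both signs of $\ep\ne0$ are allowed. The
Hamiltonian becomes $-\frac{\ep^2}2\Delta_X+h(\ep X)$. Let $\cS$ be the space of
smooth $u:\R^2\to\Hel$ for which every $X^\alpha\partial^\beta u$ is bounded,
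with the $L^2$ inner product.

Fix a real radial function $F\in C_c^\infty(\Omega)$ that equals $1$ near $0$.
For $u\in\cS$, define
\begin{align*}
J_\ep u&=F\,(P+\ep^2r)\,u,\\
A_\ep u&=-\tfrac12\,\Delta_X(J_\ep u)+F\,(\ep^{-2}hP+1-P)\,u,
\end{align*}
where $F$, $P$, $r$, and $hP$ are evaluated at $q=\ep X$. Because $hr=1-P$, we
have the exact identity
\begin{equation}\label{exact}
H(\ep)\,J_\ep u\;=\;\ep^2A_\ep u .
\end{equation}
We now expand $A_\ep$ and $J_\ep$. Inner products of formal power series are
taken term by term, with $\ep$ treated as real.

\begin{lem}\label{expansion}
There are formal series $A=\sum\ep^kA_k$ and $J=\sum\ep^kJ_k$ of linear maps
$\cS\to\cS$ such that, for every $u\in\cS$ and every $n$,
\[
A_\ep u=\sum_{k<n}\ep^kA_ku+O(\ep^n),\qquad
J_\ep u=\sum_{k<n}\ep^kJ_ku+O(\ep^n)
\]
in $L^2$. They satisfy
\begin{equation}\label{symmetric}
\ip{Au}{Jv}=\ip{Ju}{Av}\qquad\text{for all }u,v.
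\end{equation}
Write $\cS=P_0\cS\oplus(1-P_0)\cS$, and identify $P_0\cS$ with the $\C^2$-valued
Schwartz functions by means of $\psi_1,\psi_2$. Then
\begin{equation}\label{order0}
A_0=\HH\oplus1,\qquad J_0=1\oplus0 .
\end{equation}
\end{lem}

\begin{proof}
Let $B$ be a smooth, compactly supported function on $\R^2$ with values in the
bounded operators on $\Hel$, and let $B_k$ be its Taylor term of degree $k$ at
$0$. By Taylor's theorem,
\[
\Big\|B(\ep X)-\sum_{k<n}\ep^kB_k(X)\Big\|\le C_n\,|\ep|^n|X|^n
\qquad\text{for all }X\in\R^2 .
\]
So for $u\in\cS$, the function $B(\ep X)u$ has an $L^2$ expansion with
coefficients $B_ku\in\cS$. By the product rule, $J_\ep u$ and $A_\ep u$ are
finite sums of terms $\ep^jB(\ep X)\partial^\beta u$. The only term with $j<0$
is $\ep^{-2}(FhP)(\ep X)u$, and its expansion begins with $Wu$ at order $\ep^0$.
This proves the expansions, with $J_0=P_0$ and
$A_0=-\frac12\Delta_XP_0+W+1-P_0$, which is (\ref{order0}).

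Since $H(\ep)$ is symmetric, (\ref{exact}) gives
$\ip{A_\ep u}{J_\ep v}=\ip{J_\ep u}{A_\ep v}$. Expanding both sides yields
(\ref{symmetric}).
\end{proof}

\section{Properties of the Leading Order Operator}\label{leading}

We define $\HH$ by the quadratic form
$t[u]=\frac12\|\nabla u\|^2+\ip{u}{Wu}$ on
\[
Q=\{\,u\in H^1(\R^2;\C^2)\ :\ |X|\,u\in L^2\,\}.
\]
Since $\frac{a-b}2|X|^2\le W(X)\le\frac{a+b}2|X|^2$, the form is positive and
closed. The embedding $Q\subset L^2$ is compact by Rellich's criterion
\cite[Theorem XIII.65]{RS}. Hence $\HH$ is self-adjoint with compact resolvent.
We need only one further property.

\begin{prop}\label{regularity}
Let $u\in L^2(\R^2;\C^2)$ and $\mu\in\R$. If the distribution $(\HH-\mu)u$ is a
Schwartz function, then so is $u$.
\end{prop}

\begin{proof}
We first show that
\begin{equation}\label{gain}
v\in L^2\ \text{ and }\ \HH v\in L^2\ \text{ (as a distribution)}
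\quad\Longrightarrow\quad v\in Q .
\end{equation}
Here $\Delta v\in L^2_{loc}$, so $v\in H^2_{loc}$. Let $\chi_R(X)=\chi(X/R)$,
where $\chi\in C_c^\infty$ is real and equals $1$ on the unit disk. Integration
by parts gives
\[
t[\chi_Rv]\;=\;\operatorname{Re}\,\ip{\chi_R^2\,v}{\HH v}
+\tfrac12\,\big\|\,|\nabla\chi_R|\,v\,\big\|^2 .
\]
The right side stays bounded as $R\to\infty$, which proves (\ref{gain}).

Call $D=X^\alpha\partial^\beta$ a monomial of degree $|\alpha|+|\beta|$. If $D$
has degree $n$, then $[\HH,D]$ is a combination, with constant matrix
coefficients, of monomials of degree at most $n$. Indeed, $\Delta$ and the
entries of $W$ have degree two, $D$ is scalar, and each use of
$[\partial_j,X_j]=1$ lowers the total degree by two.

Suppose that $Du\in L^2$ for all monomials of degree at most $n$, as is true for
$n=0$. For $D$ of degree $n$,
\[
\HH Du\;=\;\mu\,Du+D(\HH-\mu)u+[\HH,D]\,u\ \in\ L^2 .
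\]
By (\ref{gain}), $X_jDu$ and $\partial_jDu$ are in $L^2$. Every monomial of
degree $n+1$ has one of the forms $X_jD$ or $\partial_jD$. By induction, all
$X^\alpha\partial^\beta u$ are in $L^2$, and Sobolev's lemma shows that $u$ is a
Schwartz function.
\end{proof}

\begin{cor}\label{fredholm}
Let $\cN=\ker(\HH-\mu)$. Then $\cN\subset P_0\cS$, and every $\varphi\in\cS$ can
be written in exactly one way as
\[
\varphi=\eta+(A_0-\mu J_0)\,u,\qquad \eta\in\cN,\quad u\in\cS\cap\cN^\perp .
\]
\end{cor}

\begin{proof}
The inclusion follows from Proposition \ref{regularity}. By (\ref{order0}),
$A_0-\mu J_0=(\HH-\mu)\oplus1$. The equation therefore forces
$(1-P_0)u=(1-P_0)\varphi$, and it forces $\eta$ to be the orthogonal projection
of $\varphi$ onto $\cN$. What remains is $(\HH-\mu)P_0u=P_0\varphi-\eta$. Since
$\HH$ is self-adjoint with compact resolvent, this has a unique solution
orthogonal to $\cN$. The solution is Schwartz by Proposition \ref{regularity}.
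\end{proof}

\section{Degeneracy and the Formal Solutions}\label{degenerate}

We now solve $Au=\lambda Ju$ in formal power series. The argument is purely
algebraic. We state it for a general space so that the lemma can be applied to
itself when a degenerate level splits.

\begin{lem}\label{formal}
Let $\cD$ be a complex inner product space, and let $A$ and $J$ be formal series
of linear maps $\cD\to\cD$ satisfying {\rm(\ref{symmetric})}. Suppose that
$\mu\in\R$ and a subspace $\cN\subset\cD$ of finite dimension $m\ge1$ satisfy
\[
A_0=\mu\ \text{ and }\ J_0=1\ \text{ on }\cN,\qquad
\cD=\cN+(A_0-\mu J_0)\,\cD .
\]
Then $Au=\lambda Ju$ has $m$ solutions $u\in\cD[[\ep]]$, $\lambda\in\R[[\ep]]$
with $\lambda_0=\mu$, whose leading terms $u_0$ form an orthonormal basis of
$\cN$.
\end{lem}

\begin{proof}
We first find a series $Y$ of maps $\C^m\to\cD$ and a series $M$ of $m\times m$
matrices with
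\begin{equation}\label{bloch}
AY=JYM .
\end{equation}
Take for $Y_0$ an isometry onto $\cN$, and let $M_0=\mu$. This settles order
zero. At order $k\ge1$ the equation reads
\[
(A_0-\mu J_0)\,Y_k-Y_0M_k\;=\;\text{terms involving only $Y_j$, $M_j$ with $j<k$}.
\]
It can be solved column by column, because $\cD=\cN+(A_0-\mu J_0)\cD$.

The Gram matrix $\Gamma=(JY)^*(JY)$ of the columns of $JY$ is Hermitian and
equals $1+O(\ep)$. So $\Gamma^{\pm1/2}$ are defined by the binomial series.
Replace $Y$ by $Y\Gamma^{-1/2}$ and $M$ by $\Gamma^{1/2}M\Gamma^{-1/2}$. This
preserves (\ref{bloch}), $Y_0$, and $M_0$, and it makes $\Gamma=1$. Now
$M=(JY)^*(AY)$, which is Hermitian by (\ref{symmetric}).

We finish by induction on $m$. If every $M_k$ is a multiple of the identity, as
happens when $m=1$, the columns of $Y$ are the required solutions. Otherwise
\[
M=\nu+\ep^nM',
\]
where $n\ge1$, $\nu$ is a real polynomial with $\nu(0)=\mu$, and $M'$ is a
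Hermitian series whose leading term $M'_0$ is not a multiple of the identity.
Each eigenspace of $M_0'$ has dimension less than $m$ and satisfies the
hypotheses of the lemma, with $(\cD,A,J)$ replaced by $(\C^m,M',1)$. Applying
the induction hypothesis to each eigenspace, we obtain $m$ solutions of
$M'c=\nu'c$, with $\nu'$ real, whose leading terms form an orthonormal basis of
$\C^m$. Take $u=Yc$ and $\lambda=\nu+\ep^n\nu'$.
\end{proof}

\section{Proof of the Main Theorem}\label{proofmain}

By Lemma \ref{expansion} and Corollary \ref{fredholm}, we may apply Lemma
\ref{formal} with $\cD=\cS$ and $\cN=\ker(\HH-\mu)$. For each of the $m$
solutions $u=\sum\ep^ku_k$, $\lambda=\sum\ep^k\lambda_k$, set
\[
E^{(0)}=E^{(1)}=0,\qquad E^{(k+2)}=\lambda_k,\qquad \Phi_\ep^{(k)}=J_\ep u_k .
\]
In the original variable,
\[
\Phi_\ep^{(k)}(q)\;=\;|\ep|^{-1}F(q)\,\big(P(q)+\ep^2r(q)\big)\,u_k(q/\ep).
\]
These functions are supported in $\Omega$. By Lemma \ref{expansion}, their norms
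are $O(1)$ and $\Phi_{\ep,K}=u_0+O(\ep)$ in the variable $X$. This proves (a)
and shows that $\|\Phi_{\ep,K}\|=1+O(\ep)$. From (\ref{exact}),
\[
(H(\ep)-E_{\ep,K})\,\Phi_{\ep,K}\;=\;\ep^2\,
\Big(A_\ep-\sum_{j\le K-2}\ep^j\lambda_j\,J_\ep\Big)\sum_{k\le K}\ep^ku_k .
\]
By Lemma \ref{expansion}, the factor multiplying $\ep^2$ has an asymptotic
expansion in $L^2$ in nonnegative powers of $\ep$. Its coefficients of order at
most $K-2$ are those of the formal series $(A-\lambda J)u$, so they vanish. The
right side is therefore $O(\ep^{K+1})$, which proves (\ref{estimate}). \qed

\renewcommand{\theequation}{A-\arabic{equation}}
\setcounter{equation}{0}
\section*{Appendix}

We prove part (b). The rotations
$(T_\theta u)(X)=U_\theta\,u(R_{-\theta}X)$ form the unitary group
$e^{-i\theta L_z^{TOT}}$. By (H3) and the radial choice of $F$, they commute
with $A_\ep$ and $J_\ep$, and hence with every $A_k$ and $J_k$. For
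$l\in\mathbb{Z}$, let
\[
\cS_l=\{\,u\in\cS\ :\ T_\theta u=e^{-il\theta}u\ \text{ for all }\theta\,\}.
\]
The finite dimensional space $\cN$ is invariant under rotations, so it is the
orthogonal sum of the spaces $\cN_l=\cN\cap\cS_l$. If $\varphi\in\cS_l$ in
Corollary \ref{fredholm}, then $\eta$ and $u$ lie in $\cS_l$ by uniqueness. We
can thus run Section \ref{proofmain} with $(\cS_l,\cN_l)$ in place of
$(\cS,\cN)$, for each $l$ with $\cN_l\neq\{0\}$. This gives $m$ expansions in
all, each with a definite angular momentum. Since $H(\ep)$ is real and
$\cN_{-l}=\overline{\cN_l}$, we may take the expansions for $l<0$ to be the
complex conjugates of those for $-l$.

For the odd terms we use the reflection $\ep\mapsto-\ep$, as in the Appendix of
\cite{Her}. The leading term $u_0\in\cN_l$ satisfies $T_\pi u_0=(-1)^lu_0$, and
$U_\pi=-1$ on $\ker h(0)$ because $\Lambda=1$. Hence
$u_0(-X)=(-1)^{l+1}u_0(X)$. In the variable $q$, the functions $\Phi_{\ep,K}$
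and $\Phi_{-\ep,K}$ are quasimodes of the same operator $H(\ep)=H(-\ep)$, and
their inner product is $(-1)^{l+1}+O(\ep)$. The symmetry of $H(\ep)$ and
(\ref{estimate}) give
\[
(E_{\ep,K}-E_{-\ep,K})\,\ip{\Phi_{\ep,K}}{\Phi_{-\ep,K}}\;=\;O(\ep^{K+1}).
\]
So the polynomial $E_{\ep,K}-E_{-\ep,K}$, whose degree is at most $K$, is zero.
As $K$ is arbitrary, $E^{(k)}=0$ for all odd $k$. \qed

\end{document}
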